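\documentclass[reqno,10pt]{amsart}

\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{MainTheorem}{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}

\title{The minimal dual surface area of unit spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Busemann area of the unit sphere of a three-dimensional normed space, measured in the quotient metric, is smallest precisely when the unit ball is a parallelepiped. In every dimension, parallelotopes are strict local minimizers.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $V$ be a normed space of dimension $n \geq 2$ with unit ball $B$. Faifman \cite{faifman} studied the Finsler metric on $\partial B$ whose norm at $p$ is the quotient norm of $V/\langle p\rangle$. Bernig \cite{bernig} placed the resulting {\it dual surface area} in the dual Brunn-Minkowski theory. For Busemann's definition of volume, he identified the dual isoperimetrix with a multiple of the polar projection body $\Pi^\circ B$. The dual surface area of the unit sphere is therefore
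\begin{equation} \label{eq_area}
\tilde A(B)=n\omega_{n-1}\tilde V(B[n-1],\Pi^\circ B)=\omega_{n-1}\int_{S^{n-1}} \frac{\rho_B(u)^{n-1}}{\vol_{n-1}(B|u^\perp)}\,du.
\end{equation}
Here $\rho_B$ is the radial function and $\omega_k$ is the volume of the Euclidean unit ball of $\R^k$. From this he deduced the sharp bound $\tilde A(B) \leq n\omega_n$, with equality for ellipsoids (\cite{bernig}, Thm.~2).

We are concerned with the reverse inequality. In the plane, Faifman obtained the lower bound $4$ and conjectured that the value $8\log 2$ of the square is the minimum. Bernig raised the bound to $\sqrt2\pi$. Put $F(s):=(1-e^{-s})/s$. The natural conjecture in dimension $n$ is
\begin{equation} \label{eq_conj}
\tilde A(B) \geq \tilde A([-1,1]^n)=2(n-1)\omega_{n-1}\int_0^\infty F(s)^n\,ds.
\end{equation}
Our main result settles the three-dimensional case.

\begin{MainTheorem} \label{thm_three}
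If $\dim V=3$, then
\begin{displaymath}
\tilde A(B) \geq 6\pi\log\frac{27}{16},
\end{displaymath}
with equality if and only if $B$ is a parallelepiped.
\end{MainTheorem}

Combined with Bernig's theorem, this determines the range of $\tilde A$ in dimension three: it runs from $6\pi\log\frac{27}{16}\approx 9.86$ to $4\pi \approx 12.57$. For $n \geq 4$ we do not prove \eqref{eq_conj} for all $B$, but we prove it locally.

\begin{MainTheorem} \label{thm_local}
For every $n \geq 2$, the cube has a Banach-Mazur neighborhood in which \eqref{eq_conj} holds, with equality only for parallelotopes.
\end{MainTheorem}

Both theorems come from the study of the norm $N_B:=2h_{\Pi B}/\vol B$ and of the linear invariant
\begin{displaymath}
G_B(s):=\frac{1}{\vol B}\int_B e^{-sN_B(x)}\,dx, \qquad s \geq 0.
\end{displaymath}
For the cube, $N_B$ is the $\ell_1$-norm and $G_B=F^n$. In polar coordinates, \eqref{eq_area} becomes
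\begin{equation} \label{eq_laplace}
\tilde A(B)=\frac{2(n-1)\omega_{n-1}}{\vol B}\int_B\frac{dx}{N_B(x)}=2(n-1)\omega_{n-1}\int_0^\infty G_B(s)\,ds.
\end{equation}

\begin{MainTheorem} \label{thm_laplace}
The inequality $G_B(s) \geq F(s)^n$ holds for $0<s\leq \frac{5}{3n}$ in every dimension, and for all $s>0$ if $n=2$. Equality at one such $s$ characterizes parallelotopes.
\end{MainTheorem}

The planar statement, which integrates to Faifman's inequality, is an ingredient of the proof of Theorem \ref{thm_three}.

\begin{Corollary} \label{cor_products}
Inequality \eqref{eq_conj} holds for every $\ell_\infty$-sum of normed spaces of dimension at most three, with equality only for parallelotopes.
\end{Corollary}

The closest earlier result is the sharp inequality $(\vol B)^{n-1}\vol \Pi^\circ B \geq 2^n/n!$ of Li and Huang \cite{li_huang}, which compares $G_B$ with $F^n$ in the limit $s \to \infty$. It gives no direct lower bound for \eqref{eq_area}, because the dual Minkowski inequality points the other way.

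Our method is an induction over central hyperplane sections, in which a first absolute moment is bounded in terms of a section. This idea goes back to the proof of Mahler's conjecture for zonoids by Gordon, Meyer and Reisner \cite{gmr}. We apply it to the measures $e^{-sN_B}dx$ on $B$ and obtain a differential inequality in $s$. The analogue of Theorem \ref{thm_local} for the volume product is due to Nazarov, Petrov, Ryabogin and Zvavitch \cite{nprz}.

\section{The projection body and hyperplane sections}

Our reference for convex geometry is \cite{schneider}. We use the theorem of Brunn and Pr\'ekopa \cite{prekopa} in the following form: the one-dimensional marginals of an even log-concave integrable function are even and log-concave, hence decreasing on $[0,\infty)$. Monotonicity is meant in the weak sense.

We start with the functions attached to the cube. Set
\begin{displaymath}
m:=-\frac{F'}{F}=\frac1s-\frac1{e^s-1}, \qquad \theta:=\left(\frac1m\right)'=\frac{(e^s-1)^2-s^2e^s}{(e^s-1-s)^2}.
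\end{displaymath}
The density $e^{-st}/F(s)$ on $[0,1]$ has mean $m$ and variance $\theta m^2$. Thus $m$ decreases from $\frac12$ to $0$, while $sm(s)=1-s/(e^s-1)$ increases. Since $F=e^{-s/2}\sinh(s/2)/(s/2)$, we have
\begin{equation} \label{eq_F}
e^{-s/2} \leq F(s) \leq e^{-s/2+s^2/24}.
\end{equation}

\begin{Lemma} \label{lem_theta}
The function $\theta$ increases from $\frac13$ to $1$, and $m/F$ increases. There is $\kappa>0$ with $(\log \theta F)' \leq -\kappa/(1+s)$ on $[0,\infty)$.
\end{Lemma}

\proof
The density $f_s(x):=\frac mF e^{-smx}1_{[0,1/m]}(x)$ has mean $1$ and second moment $1+\theta$. For $s<s'$, the quotient $f_{s'}/f_s$ decreases on the support of $f_s$. Hence $f_{s'}-f_s$ is nonpositive on an interval $[x_1,x_2]$ and nonnegative elsewhere. Integrating it against $(x-x_1)(x-x_2)$ gives $\theta(s') \geq \theta(s)$. The limits are immediate, and $(\log (m/F))'=m(1-\theta) \geq 0$.

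Next,
\begin{displaymath}
\theta F=\frac{e^{2s}-3e^s+3-e^{-s}-s^2e^s+s^2}{s(e^s-1-s)^2}=\frac{\sum_{j\geq5}p_js^{j-5}/j!}{\sum_{j \geq 5}q_js^{j-5}/j!},
\end{displaymath}
with $p_j=2^j-3-(-1)^j-j(j-1)$ and $q_j=j(2^{j-1}-2j)$. For $j=5,\ldots,9$ the quotients $p_j/q_j$ are $\frac13,\frac14,\frac6{25},\frac7{32},\frac{73}{357}$. For $j \geq 9$ we have $(j+1)(j^2-5j+4)<2^j-4j$, so that
\begin{displaymath}
\frac{2}{j+1}<\frac{p_j}{q_j}=\frac2j\left(1-\frac{j^2-5j+3+(-1)^j}{2^j-4j}\right)<\frac2j.
\end{displaymath}
Thus $p_j/q_j$ is strictly decreasing. The numerator of $(\theta F)'$ is a sum of positive multiples of $(p_iq_j-p_jq_i)s^{i+j-11}$ with $i>j\geq5$, so $(\theta F)'<0$ on $[0,\infty)$. Finally, $s(\log\theta F)' \to -1$ as $s \to \infty$.
\endproof

The extremal property of truncated exponentials used in the next proof is well known; see \cite{ent} for a general theory.

\begin{Lemma} \label{lem_moment}
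If $f$ is a decreasing log-concave probability density on $[0,1]$, then for every $s \geq 0$
\begin{displaymath}
\int_0^1 tf(t)\,dt \leq m(s)\left(1-\theta(s)+\frac{\theta(s)}{F(s)f(0)}\right).
\end{displaymath}
\end{Lemma}

\proof
As $f(0) \geq 1$, there is $\tau \geq 0$ with $F(\tau)=1/f(0)$. The function $f(t)-f(0)e^{-\tau t}$ has integral zero. By log-concavity it is first nonnegative and then nonpositive. Hence the mean of $f$ is at most $m(\tau)$.

Regarded as a function of $F$, the function $m$ has derivative $\theta m/F$. By Lemma \ref{lem_theta} this derivative increases with $s$, so it decreases with $F$. Therefore $m$ is concave in $F$, and the claim is the tangent line inequality at $F(s)$.
\endproof

Now fix $B$ and write $N=N_B$, $G=G_B$. Let $S_B$ be the surface area measure, and let $c$ be the image of $h_B\,dS_B/\vol B$ under $u \mapsto u/h_B(u)$. This is a measure of mass $n$ on $\partial B^\circ$, independent of the Euclidean structure. By Cauchy's projection formula,
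\begin{equation} \label{eq_cauchy}
N(x)=\int |\xi(x)|\,dc(\xi) \leq n\|x\|.
\end{equation}

Given $\xi \in \partial B^\circ$, choose linear coordinates $(x,t) \in \R^{n-1}\times\R$ with $t=\xi$ and $\vol B=2$. Let $B_t \subset \R^{n-1}$, $|t| \leq 1$, be the slices of $B$. Then $g(t):=\vol_{n-1}B_t$ is a decreasing probability density on $[0,1]$. Define
\begin{gather*}
a_\xi:=g(0) \geq 1, \qquad \delta_\xi:=\frac12-\int_0^1tg(t)\,dt \geq 0,\\
\gamma_\xi(s):=\int_{B_0}e^{-sN(x,0)}\,dx, \qquad m_\xi(s):=\frac{\int_B|\xi|e^{-sN}}{\int_Be^{-sN}}.
\end{gather*}
By \eqref{eq_cauchy},
\begin{equation} \label{eq_derivative}
-\frac{G'}{G}=\int m_\xi\,dc(\xi).
\end{equation}

\begin{Lemma} \label{lem_rigid}
If $G'(0)=-n/2$, then $B$ is a parallelotope.
\end{Lemma}

\proof
Since $m_\xi(0)=\frac12-\delta_\xi$ is continuous in $\xi$, \eqref{eq_derivative} gives $\delta_\xi=0$ on the support of $c$. For such $\xi$ we have $g=1$ on $[0,1)$, and so $g(1)=1$ by upper semicontinuity. This means that $c(\{\xi\})=\frac12$. Hence $S_B$ is supported on $2n$ points, and $B$ is a centrally symmetric polytope with $2n$ facets.
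\endproof

\begin{Proposition} \label{prop_sections}
For $s \geq 0$ and $a=a_\xi$,
\begin{align}
\gamma_\xi(s) & \geq a\,G_{B_0}(as), \label{eq_section}\\
\gamma_\xi(s) & \geq a\,e^{-ns/2}, \label{eq_jensen}\\
m_\xi(s) & \leq \frac12-\frac{\delta_\xi e^{-ns}}{G(s)}. \label{eq_defect}
\end{align}
\end{Proposition}

In dimension one, $N_{B_0}$ is the norm with unit ball $B_0$, and $G_{B_0}=F$.

\proof
The projection of $B$ along $(x,0)$ is a centrally symmetric convex body whose slices are the projections of the $B_t$. Its central slice is the largest, so
\begin{equation} \label{eq_slices}
N(x,0)=h_{\Pi B}(x,0)=\int_{-1}^1h_{\Pi B_t}(x)\,dt \leq 2h_{\Pi B_0}(x)=aN_{B_0}(x).
\end{equation}
This proves \eqref{eq_section}.

If $\eta \in B^\circ$, the mean of $|\eta|$ over any origin-symmetric convex subset of $B$ is at most $\frac12$, by Brunn's theorem. So the mean of $N$ over $B_0$ is at most $n/2$, and Jensen's inequality gives \eqref{eq_jensen}. For the same reason, $\frac12-|\xi|$ has nonnegative integral over each set $B \cap \{N \leq r\}$. On $B$ we have
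\begin{displaymath}
e^{-sN}=e^{-ns}+\int_0^n se^{-sr}1_{\{N \leq r\}}\,dr.
\end{displaymath}
Multiplying by $\frac12-|\xi|$ and integrating over $B$ yields \eqref{eq_defect}.
\endproof

In dimension three, \eqref{eq_section} can be improved by passing to the Minkowski average of the slices. This is the fiber body in the sense of Billera and Sturmfels \cite{billera_sturmfels}.

\begin{Proposition} \label{prop_fiber}
Let $n=3$. For each $\xi \in \partial B^\circ$ there are an origin-symmetric planar convex body $L$ and a number $b$ such that
\begin{displaymath}
1 \leq b \leq \min\left\{\tfrac32,\,1+4\delta_\xi\right\} \quad \text{and} \quad \gamma_\xi(s) \geq b\,G_L(bs) \text{ for all } s \geq 0.
\end{displaymath}
\end{Proposition}

\proof
Define $\Sigma \subset \R^2$ by $h_\Sigma:=\frac12\int_{-1}^1h_{B_t}\,dt$. It is origin-symmetric, and $\Sigma \subset B_0$ because $\frac12(B_t+B_{-t}) \subset B_0$. Let $V(\cdot,\cdot)$ denote the mixed area. From $B+\varepsilon\Sigma \subset (1+\varepsilon)B$ we get, to first order in $\varepsilon$,
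\begin{displaymath}
4\vol_2\Sigma=2\int_{-1}^1V(B_t,\Sigma)\,dt \leq 3\vol B=6.
\end{displaymath}
The inclusion $B_t+B_{t'} \subset 2B_{(t+t')/2}$ gives
\begin{displaymath}
2V(B_t,B_{t'}) \leq 4g\left(\frac{t+t'}{2}\right)-g(t)-g(t').
\end{displaymath}
Averaging over $(t,t') \in [-1,1]^2$, we find
\begin{displaymath}
\vol_2\Sigma \leq 4\int_0^1(1-t)g(t)\,dt-1=1+4\delta_\xi.
\end{displaymath}

Put $b:=\max\{1,\vol_2\Sigma\}$. Since $\vol_2B_0 \geq b$, there is an origin-symmetric convex body $L$ of area $b$ with $\Sigma \subset L \subset B_0$. In the plane, $h_{\Pi K}(x)$ is a multiple of a width of $K$, hence linear in $h_K$. The equalities in \eqref{eq_slices} therefore give
\begin{displaymath}
N(x,0)=2h_{\Pi\Sigma}(x) \leq 2h_{\Pi L}(x)=bN_L(x).
\end{displaymath}
Thus $\gamma_\xi(s) \geq \int_Le^{-sbN_L}=b\,G_L(bs)$.
\endproof

\section{The comparison with the cube}

We write $f \preceq 0$ if $\int_0^Sf \leq 0$ for all $S>0$. Integration by parts shows that then also $wf \preceq 0$ for every smooth decreasing $w \geq 0$. Set
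\begin{displaymath}
R=R_B:=\frac{F^n}{G}, \qquad E_\xi:=R\left(\frac{m_\xi}{m}-1\right)+\theta(R-1).
\end{displaymath}
Then $R(0)=1$, and \eqref{eq_derivative} reads
\begin{equation} \label{eq_ode}
\frac{R'}{m}+n\theta(R-1)=\int E_\xi\,dc(\xi).
\end{equation}
Under the probability measure on $B$ proportional to $e^{-sN}$, the variable $|\xi|$ has a decreasing log-concave density on $[0,1]$, with value $\gamma_\xi/G$ at $0$. So Lemma \ref{lem_moment} gives
\begin{equation} \label{eq_key}
E_\xi \leq \theta\left(\frac{F^{n-1}}{\gamma_\xi}-1\right).
\end{equation}

\begin{Proposition} \label{prop_criterion}
Each of the following statements implies the next.
\begin{enumerate}
\item $F^nE_\xi \preceq 0$ for all $\xi \in \partial B^\circ$.
\item $F^n(R-1) \preceq 0$.
\item $F^n-G \preceq 0$, and \eqref{eq_conj} holds, strictly unless $B$ is a parallelotope.
\end{enumerate}
\end{Proposition}

\proof
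Let $\chi:=n+(n-1)\theta$ and $Y(S):=\int_0^S\chi F^n(R-1)$. By \eqref{eq_ode},
\begin{displaymath}
\left(\frac{F^n(R-1)}{m}\right)'+\chi F^n(R-1)=\int F^nE_\xi\,dc(\xi).
\end{displaymath}
Under the first assumption, integration gives $Y'/(m\chi)+Y \leq 0$. As $Y(0)=0$, it follows that $Y \leq 0$. Since $1/\chi$ decreases, the second statement follows.

Next, use the identity
\begin{displaymath}
F^n(R-1)=F^n-G+\frac{(F^n-G)^2}{G}.
\end{displaymath}
The second statement then gives $\int_0^S(G-F^n) \geq \int_0^S(F^n-G)^2/G$. Now apply \eqref{eq_laplace}. Equality in \eqref{eq_conj} forces $G=F^n$, and Lemma \ref{lem_rigid} applies.
\endproof

\proof[Proof of Theorem \ref{thm_laplace}]
We show that $\gamma_\xi \geq F^{n-1}$ for all $\xi$ in the stated range of $s$. Then $E_\xi \leq 0$ there by \eqref{eq_key}, and $(R-1)m^{-n}$ decreases by \eqref{eq_ode}. Hence $R \leq 1$. Moreover, $R(s)=1$ forces $R=1$ on $[0,s]$, so the equality case follows from Lemma \ref{lem_rigid}.

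Write $a=a_\xi$. If $n=2$, then \eqref{eq_section} gives $\gamma_\xi(s) \geq (1-e^{-as})/s \geq F(s)$ for all $s$.

Let $n \geq 3$ and $s \leq \frac5{3n}$, and argue by induction. If $a \leq \frac n{n-1}$, then $as \leq \frac{5}{3(n-1)}$, so $\gamma_\xi(s) \geq aF(as)^{n-1}$ by \eqref{eq_section}. Using $m \leq \frac12$ and $\log a \geq (a-1)/a$, we obtain
\begin{displaymath}
\log\frac{\gamma_\xi}{F^{n-1}} \geq \log a-\frac{(n-1)(a-1)s}{2} \geq (n-1)(a-1)\left(\frac1n-\frac s2\right) \geq 0.
\end{displaymath}
If $a>\frac n{n-1}$, then \eqref{eq_jensen} and \eqref{eq_F} give
\begin{displaymath}
\log\frac{\gamma_\xi}{F^{n-1}} \geq \frac1n-\frac s2-\frac{ns^2}{24} \geq \frac1n\left(1-\frac56-\frac{25}{216}\right)>0.
\end{displaymath}
\endproof

For larger $s$, the dilation in Propositions \ref{prop_sections} and \ref{prop_fiber} causes a loss, which is measured by
\begin{displaymath}
r_b(s):=\frac{F(s)^{n-1}}{b\,F(bs)^{n-1}}, \qquad b \geq 1.
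\end{displaymath}
Since $(\log r_b)'=(n-1)(b\,m(bs)-m(s)) \geq 0$, this function increases in $s$.

\begin{Lemma} \label{lem_numbers}
Let $n=3$ and $J(b):=\int_{1/4}^\infty\theta F^3(r_b-1)$. Then $r_b(s)$ is convex in $b$, we have $r_b(s) \leq e^{(b-1)s}/b$, and
\begin{displaymath}
\int_0^{1/4}\theta F^3(r_{6/5}-1)<-0.01, \qquad J(\tfrac65)<0.009, \qquad J(\tfrac32)<0.0333.
\end{displaymath}
\end{Lemma}

\proof
We have $r_b=b(1-e^{-s})^2(1-e^{-bs})^{-2} \leq b$. With $q=e^{-x}$, the second derivative of $x(1-e^{-x})^{-2}$ is
\begin{displaymath}
2q(1-q)^{-4}\bigl(x(1+2q)-2(1-q)\bigr).
\end{displaymath}
It is positive because $x \geq 2\tanh(x/2)$. This proves convexity in $b$.

With $\varphi(s):=(s/2)^2/\sinh^2(s/2)$ we have $(\log r_b)''=2s^{-2}(\varphi(bs)-\varphi(s)) \leq 0$. So $\log r_b$ is concave in $s$. Its slope starts at $b-1$ and therefore lies in $[0,b-1]$. This gives the exponential bound.

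Let $I=[u,v]$, $x:=(b-1)(v-u)/2$ and $W_I:=\int_I\theta F^3$. By Lemma \ref{lem_theta}, $\theta F^3$ decreases. Chebyshev's integral inequality and the tangent to $\log r_b$ at the midpoint of $I$ give
\begin{displaymath}
\int_I\theta F^3(r_b-1) \leq W_I\,d_I(b), \qquad d_I(b):=r_b\left(\frac{u+v}2\right)\frac{\sinh x}{x}-1.
\end{displaymath}
Since $\theta=(1/m)'$ increases, while $F^3$ is decreasing and convex, \eqref{eq_F} and Chebyshev's inequality also give
\begin{displaymath}
\theta(u)\int_u^ve^{-3s/2}\,ds \leq W_I \leq \left(\frac1{m(v)}-\frac1{m(u)}\right)\frac{F(u)^3+F(v)^3}{2}.
\end{displaymath}
On $I=[4,\infty)$ we use $\theta F^3 \leq s^{-3}$ and $d_I(b):=b-1$ instead. Evaluating these elementary expressions, with rounding in the safe direction, we obtain the following bounds.
\begin{displaymath}
\begin{array}{c|c|r|r}
I & W_I & d_I(6/5) \leq & d_I(3/2) \leq \\ \hline
{[0,1/4]} & \geq 0.069 & -0.145 & -0.290\\
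{[1/4,1/2]} & \geq 0.051 & -0.106 & -0.206\\
{[1/2,1]} & \geq 0.065 & -0.050 & -0.081\\
{[1,2]} & \leq 0.087 & 0.042 & 0.144\\
{[2,3]} & \leq 0.037 & 0.122 & 0.340\\
{[3,4]} & \leq 0.018 & 0.166 & 0.441\\
{[4,\infty)} & \leq 0.032 & 0.200 & 0.500
\end{array}
\end{displaymath}
For $b=\frac65$, the first row contributes at most $-0.010005$, and the other rows together at most $0.0089$. For $b=\frac32$, the last six rows contribute at most $0.033275$.
\endproof

\proof[Proof of Theorem \ref{thm_three}]
Since $\int_0^\infty F^3=\frac32\log\frac{27}{16}$, the claim is \eqref{eq_conj} for $n=3$. By Proposition \ref{prop_criterion}, it suffices to show that $F^3E_\xi \preceq 0$ for each $\xi \in \partial B^\circ$.

Take $b$ from Proposition \ref{prop_fiber}. The planar case of Theorem \ref{thm_laplace} gives $\gamma_\xi(s) \geq bF(bs)^2$. So by \eqref{eq_key},
\begin{equation} \label{eq_first}
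F^3E_\xi \leq \theta F^3(r_b-1).
\end{equation}
The right hand side is nonpositive on an initial interval containing $[0,\frac14]$, and nonnegative afterwards. A function $f$ with this sign pattern satisfies $f \preceq 0$ as soon as $\int_0^\infty f \leq 0$.

Suppose first that $b \leq \frac65$. The total integral of the right hand side of \eqref{eq_first} is convex in $b$. It vanishes at $b=1$ and is negative at $b=\frac65$ by Lemma \ref{lem_numbers}. This settles the first case.

Suppose now that $\frac65 \leq b \leq \frac32$. We derive a second bound on $[0,\frac14]$, where $R \leq 1$ by Theorem \ref{thm_laplace}. Put
\begin{displaymath}
D:=\frac{(b-1)e^{-3s}}{2F^3} \leq \frac14.
\end{displaymath}
Since $\delta_\xi/m \geq 2\delta_\xi \geq (b-1)/2$ and $\theta \geq \frac13 \geq \frac43D$, inequality \eqref{eq_defect} yields
\begin{align*}
E_\xi & \leq R\left(\frac1{2m}-1\right)-DR^2-\theta(1-R)\\
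& \leq \frac1{2m}-1-D\left(R^2+\frac43(1-R)\right) \leq \frac1{2m}-1-\frac89D.
\end{align*}
Here $\frac1{2m}-1=\frac12\int_0^s\theta \leq \frac12\theta(\frac14)s$. We have $\theta(\frac14)<0.362$ and $F(\frac14)^3<0.693$. By Chebyshev's inequality and the convexity of $F^3$,
\begin{align*}
\int_0^{1/4}F^3\left(\frac1{2m}-1-\frac89D\right) & \leq \frac{0.362}{64}\cdot\frac{1.693}{2}-\frac4{27}(1-e^{-3/4})(b-1)\\
& \leq 0.0048-0.078(b-1).
\end{align*}

Let $f$ be the smaller of our two upper bounds for $F^3E_\xi$ on $[0,\frac14]$, and the bound \eqref{eq_first} elsewhere. Then $f$ has the sign pattern described above, and
\begin{displaymath}
\int_0^\infty f \leq 0.0048-0.078(b-1)+J(b).
\end{displaymath}
The right hand side is convex in $b$. By Lemma \ref{lem_numbers}, it is less than $-0.0018$ at $b=\frac65$ and less than $-0.0009$ at $b=\frac32$. Hence $f \preceq 0$, and so $F^3E_\xi \preceq 0$.
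\endproof

\proof[Proof of Theorem \ref{thm_local}]
We prove by induction that $F^n(R_B-1) \preceq 0$ for all $B$ in some Banach-Mazur neighborhood $\mathcal U_n$ of $Q:=[-1,1]^n$. By Proposition \ref{prop_criterion}, this is enough. For $n=1$ we have $R=1$.

Suppose that the claim holds in dimension $n-1$ but not in dimension $n$. By Proposition \ref{prop_criterion} and linear invariance, there are unit balls $B^j \to Q$ in the Hausdorff metric, $\xi_j \in \partial(B^j)^\circ$ and $S_j>0$ with
\begin{equation} \label{eq_contra}
\int_0^{S_j}F^nE_{\xi_j}>0.
\end{equation}
The proof of Theorem \ref{thm_laplace} shows that $S_j \geq \frac5{3n}$. We may assume that $\xi_j \to \xi \in \partial Q^\circ$ and $S_j \to S \in (0,\infty]$.

Assume first that $\xi$ is not a vertex of $Q^\circ$. Then $\xi=\sum\lambda_ix_i$ with $\sum|\lambda_i|=1$ and at least two nonzero coefficients. For the cube, the triangle inequality gives $m_\xi(s)<m(s)$ for all $s$. Hence $E_{\xi_j} \to m_\xi/m-1<0$ pointwise. Restrict the integral defining $\gamma_{\xi_j}$ to the points of norm at most $\min\{1,1/s\}$. By \eqref{eq_cauchy},
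\begin{displaymath}
\gamma_{\xi_j} \geq e^{-n}\min\{1,1/s\}^{n-1} \geq e^{-n}F^{n-1}.
\end{displaymath}
So $E_{\xi_j} \leq e^n$ by \eqref{eq_key}. As $F^n$ is integrable, Fatou's lemma contradicts \eqref{eq_contra}.

Assume now that $\xi$ is a vertex. Then $a_{\xi_j} \to 1$, and the section $C:=B^j \cap \ker\xi_j$ belongs to $\mathcal U_{n-1}$ for large $j$. Write $a=a_{\xi_j}$. By \eqref{eq_key} and \eqref{eq_section},
\begin{align*}
F^nE_{\xi_j} & \leq \theta F^n\bigl(r_aR_C(as)-1\bigr)\\
& =\theta Fr_a^2\Bigl[aF(as)^{n-1}\bigl(R_C(as)-1\bigr)\Bigr]+\theta Fr_a\Bigl[F(s)^{n-1}-aF(as)^{n-1}\Bigr].
\end{align*}
The first bracket is $\preceq 0$ by the induction hypothesis, and the second because $a \geq 1$. The function $p(s):=sm(s)$ satisfies $p'(s) \leq K/(1+s)$ for some constant $K$. Therefore
\begin{displaymath}
(\log r_a)'(s)=(n-1)\int_1^ap'(ts)\,dt \leq \frac{K(n-1)(a-1)}{1+s}.
\end{displaymath}
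By Lemma \ref{lem_theta}, both $\theta Fr_a^2$ and $\theta Fr_a$ decrease when $j$ is large. Then $F^nE_{\xi_j} \preceq 0$, again contradicting \eqref{eq_contra}.
\endproof

\proof[Proof of Corollary \ref{cor_products}]
Let $B=K_1\times\cdots\times K_l$ with $n_i:=\dim K_i \leq 3$. The proofs of Theorems \ref{thm_three} and \ref{thm_laplace}, together with Proposition \ref{prop_criterion}, settle the case $l=1$. They also show that $F^{n_i}-G_{K_i} \preceq 0$ for each $i$.

Let $l \geq 2$. The measure $c$ of $B$ is the sum of those of the factors. Hence $N_B(x_1,\ldots,x_l)=\sum N_{K_i}(x_i)$ and $G_B=\prod G_{K_i}$. Telescoping gives
\begin{displaymath}
F^n-G_B=\sum_iw_i\,(F^{n_i}-G_{K_i}), \qquad w_i:=\prod_{j<i}G_{K_j}\prod_{j>i}F^{n_j}.
\end{displaymath}
Since $w_i>0$ and $w_i'<0$, each summand has nonpositive integral over $[0,\infty)$, and this integral vanishes only if $G_{K_i}=F^{n_i}$. The claim follows from \eqref{eq_laplace} and Lemma \ref{lem_rigid}.
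\endproof

\begin{thebibliography}{9}

\bibitem{bernig}
A.~Bernig.
\newblock The isoperimetrix in the dual Brunn-Minkowski theory.
\newblock arXiv:1304.0904, 2013.

\bibitem{billera_sturmfels}
L.~J. Billera and B.~Sturmfels.
\newblock Fiber polytopes.
\newblock {\em Ann. of Math. (2)}, 135:527--549, 1992.

\bibitem{ent}
A.~Eskenazis, P.~Nayar and T.~Tkocz.
\newblock Sharp comparison of moments and the log-concave moment problem.
\newblock {\em Adv. Math.}, 334:389--416, 2018.

\bibitem{faifman}
D.~Faifman.
\newblock An extension of Sch\"affer's dual girth conjecture to Grassmannians.
\newblock {\em J. Differential Geom.}, 92(1):201--220, 2012.

\bibitem{gmr}
Y.~Gordon, M.~Meyer and S.~Reisner.
\newblock Zonoids with minimal volume-product---a new proof.
\newblock {\em Proc. Amer. Math. Soc.}, 104:273--276, 1988.

\bibitem{li_huang}
A.-J. Li and Q.~Huang.
\newblock A sharp Zhang projection inequality for centrally symmetric convex bodies.
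\newblock arXiv:2612.00606, 2026.

\bibitem{nprz}
F.~Nazarov, F.~Petrov, D.~Ryabogin and A.~Zvavitch.
\newblock A remark on the Mahler conjecture: local minimality of the unit cube.
\newblock {\em Duke Math. J.}, 154:419--430, 2010.

\bibitem{prekopa}
A.~Pr\'ekopa.
\newblock On logarithmic concave measures and functions.
\newblock {\em Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem{schneider}
R.~Schneider.
\newblock {\em Convex bodies: the Brunn-Minkowski theory}.
\newblock Cambridge University Press, Cambridge, second edition, 2014.

\end{thebibliography}
\end{document}
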